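# Finite subsets that force infinite dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a finite metric space that embeds isometrically into a CAT(0) space, but into no finite-dimensional CAT(0) space. The same holds for every upper curvature bound. We also find a finite subset of a CAT(1) space of radius $\tfrac\pi2$ that embeds into no locally compact CAT(1) space. The construction uses a CAT(1) space that contains its own spherical suspension.

## 1 Introduction

Recall that the *dimension* of a CAT($\kappa$) space is the supremum of the covering dimensions of its compact subsets. By a theorem of Bruce Kleiner [6, Theorem A], it agrees with the geometric dimension. In particular,
$$\dim X\ge 1+\dim\Sigma_o$$
for the space of directions $\Sigma_o$ at any point $o\in X$. All CAT($\kappa$) spaces below are complete.

**1.1. Theorem.**

(a) *For any $\kappa\in\mathbb R$ there is a finite subset $A$ of a geodesic CAT($\kappa$) space that admits no isometric embedding into a finite-dimensional CAT($\kappa$) space. Moreover, there is a point $o\in A$ such that in every CAT($\kappa$) space containing $A$, the tangent cone at $o$ contains an isometric copy of the Hilbert space $\ell^2$. The diameter of $A$ can be made arbitrarily small.*

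(b) *There is a geodesic CAT(1) space of radius $\tfrac\pi2$ with a subset $F$ of at most $238$ points such that every CAT(1) space containing $F$ contains an isometric copy of the unit sphere of $\ell^2$ with its angle metric. In particular, $F$ admits no isometric embedding into a locally compact CAT(1) space.*

For comparison, $n$ points of a Hilbert space lie in an affine subspace of dimension $n-1$. Any $n$ points of $L^p$ embed into an $\ell^p$-space of dimension $\binom n2$ [1]. Any five points of a CAT(0) space embed into a piecewise Euclidean CAT(0) subcomplex of the 4-simplex [7]; see also [11]. By the theorem, for large $n$ there is no analogous bound on the dimension for $n$-point subsets of CAT(0) spaces.

In each fixed dimension the obstruction survives small errors.

**1.2. Corollary.** *Let $A$ be as in 1.1(a) for $\kappa=0$. For any $d$ there is $\varepsilon>0$ such that every embedding of $A$ into a CAT(0) space of dimension at most $d$ has distortion at least $1+\varepsilon$.*

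**Motivation.** The problem of describing the finite subsets of CAT($\kappa$) spaces goes back to Mikhael Gromov [5]. Nina Lebedeva and Anton Petrunin [8] proved that recognizing finite subsets of CAT(0) spaces is undecidable. They also observed that finitely many distances can force a tangent cone that is not locally compact. Their examples lie in a 3-dimensional cone, so they leave open whether finite-dimensional spaces account for all finite subsets. Part (a) shows that they do not.

Alexander Lytchak and Anton Petrunin [10, Theorem 1.3] showed that a geodesic CAT(1) space of radius at most $\tfrac\pi2$ is a short retract of its ultracompletion. In variational problems this retraction serves as a substitute for local compactness. Part (b) shows that such spaces cannot be traded for locally compact ones, even if only finitely many distances have to be kept.

Conjecture 10.3 in [8] states that every finite subset of a CAT(0) space embeds isometrically into a compact CAT(0) space. Part (b) disproves its analog for CAT(1) spaces of radius $\tfrac\pi2$. We do not settle the conjecture itself. Part (a) shows that if it holds, then the compact spaces must be allowed to have infinite dimension.

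**About the proofs.** Suppose a CAT(1) space $K$ admits a distance-preserving map into the equator of a pair of its own antipodes. Iterating this map produces infinitely many mutually orthogonal pairs of antipodes. Our task is to force such a map by finitely many distances.

In Section 2 the map appears as the holonomy of a cycle of three suspensions. This device, including the covering argument in the appendix, is taken from [8, Sections 6–8], where it encodes group actions. We adapt it to maps that are not onto.

The holonomy is guaranteed to exist only on the convex hull of a finite set. To iterate it, we need such a hull that contains its own image. The required space is built in Section 3; this is the main new step. It uses a variant of a graph from Lytchak's simplification [9] of Ariel Goodwin's noncompact convex hull [4].

## 2 Transport along meridians

We follow the conventions of [2]. In particular, points of a CAT(1) space at distance at least $\pi$ need not be joined by a geodesic.

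A CAT(1) space of diameter at most $\pi$ will be called *angular*. Spaces of directions are angular [2, II.3.19]. Any CAT(1) space becomes angular after *truncation*, that is, after replacing $|x-y|$ by $\min\{|x-y|,\pi\}$.

A subset of an angular space is *convex* if it contains the geodesic between any two of its points at distance less than $\pi$. Such geodesics are unique. Hence a distance-preserving map between angular spaces has closed convex image, and the preimage of any closed convex set is closed and convex.

The spherical suspension $\mathbb S^0\star Z$ over an angular space $Z$ is angular [2, II.3.15]. We write its points as $(t,z)$ with $t\in[0,\pi]$ and $z\in Z$, so that
$$\cos|(t,z)-(t',z')|=\cos t\cdot\cos t'+\sin t\cdot\sin t'\cdot\cos|z-z'|.\tag{1}$$

If $|a-b|=\pi$, then the set of points at distance $\tfrac\pi2$ from both $a$ and $b$ is called their *equator*. The following lemma is standard.

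**2.1. Lemma.** *Let $a,b$ be points at distance $\pi$ in an angular space $X$, and let $E$ be their equator. Then $E$ is closed and convex. The map $\mathbb S^0\star E\to X$ that sends $(t,x)$ to the point at distance $t$ from $a$ on the geodesic $axb$ is distance preserving.*

*In particular, the maps $E\to\Sigma_a$ and $E\to\Sigma_b$ that send $x$ to the directions of $[ax]$ and $[bx]$ are distance preserving.*

*Proof.* The set $E$ is the intersection of the closed $\tfrac\pi2$-balls centered at $a$ and $b$. These balls are convex.

In the CAT(0) space $\operatorname{Cone}X$, the rays through $a$ and $b$ form a line. For each $x\in E$, the cone over the geodesic $axb$ is a flat half-plane bounded by this line. The union of all parallel lines splits as $\mathbb R\times Y$ [2, II.2.14], and the image of $(t,x)$ has coordinates $(\cos t,\ \sin t\cdot x)$ in this product. Therefore the squared distance in the cone between the images of $(t,x)$ and $(t',x')$ equals
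$$(\cos t-\cos t')^2+|\sin t\cdot x-\sin t'\cdot x'|^2.$$
This is equivalent to (1). ∎

Let $P\subset D$ be finite subsets of an angular space. We say that $P$ *generates* $D$ if the points of $D$ can be ordered so that each point of $D\setminus P$ is the midpoint of two earlier points at distance less than $\pi$ from each other.

**2.2. Proposition.** *Let $Z$ be an angular space and $s\colon Z\to Z$ a distance-preserving map. Suppose $P\subset D\subset Z$ are finite sets such that $P$ generates $D$ and $s(P)\subset D$.*

*Then there is an angular space $L$ and a set $F\subset L$ of at most $3+|D|+2|P|$ points with the following property. For any angular space $X$ containing $F$, there is a closed convex set $K\subset X$ and distance-preserving maps*
$$D\to K,\quad z\mapsto\bar z,\qquad\text{and}\qquad S\colon K\to K$$
*such that*

(a) *$K$ is the closed convex hull of $\bar P=\{\bar p:p\in P\}$;*

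(b) *$S(\bar p)=\overline{s(p)}$ for every $p\in P$.*

*Proof.* Take three copies $B_1,B_2,B_3$ of $\mathbb S^0\star Z$ and denote the points of $B_i$ by $(t,z)_i$. For all $z\in Z$ and $0\le t\le\tfrac\pi6$, identify
$$(\pi-t,z)_1\sim(t,z)_2,\qquad(\pi-t,z)_2\sim(t,z)_3,\qquad(\pi-t,z)_3\sim(t,s(z))_1.$$
Each identification is an isometry between closed convex sets. Indeed, its domain is a closed ball of radius $\tfrac\pi6$, and it preserves distances by (1).

The gluing graph is a triangle. Over its universal cover we get a chain of spaces $B_i$, $i\in\mathbb Z$. Let $c(t)$ be the point of $[0,\tfrac{2\pi}3]$ closest to $t-\tfrac\pi6$. The function
$$(t,z)_i\mapsto \tfrac{2\pi}3\cdot i+c(t)$$
respects the identifications and is short. The generator of the deck group increases it by $2\pi$. Therefore the gluing lemma (A.1) applies. We get an angular space $L$ that contains each $B_i$ isometrically.

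Let $F\subset L$ consist of the poles $a_i=(0,z)_i$ for $i=1,2,3$, the points
$$z^0=(\tfrac\pi6,z)_1\quad\text{for }z\in D,$$
and the points
$$p^1=(\tfrac\pi6,p)_2,\qquad p^2=(\tfrac\pi6,p)_3\quad\text{for }p\in P.$$

Now assume that an angular space $X$ contains $F$. Taking indices modulo 3, we have $|a_i-a_{i+1}|=\pi$. Denote by $E_i\subset X$ the equator of $a_i$ and $a_{i+1}$. Lemma 2.1 provides distance-preserving maps
$$\alpha_i\colon E_i\to\Sigma_{a_i},\qquad\beta_i\colon E_i\to\Sigma_{a_{i+1}}.$$

For $z\in D$, the broken line $a_1z^0a_2$ has length $\pi$, so it is a geodesic. Let $\bar z\in E_1$ be its midpoint. Computing $|z^0-w^0|$ by (1), first in $B_1$ and then in $\mathbb S^0\star E_1$, we get
$$|\bar z-\bar w|=|z-w|\quad\text{for all }z,w\in D.$$
Let $K\subset E_1$ be the closed convex hull of $\bar P$. Since $P$ generates $D$, all the points $\bar z$ lie in $K$.

Consider the partially defined map
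$$S=\alpha_1^{-1}\circ\beta_3\circ\alpha_3^{-1}\circ\beta_2\circ\alpha_2^{-1}\circ\beta_1$$
from $E_1$ to itself. Each factor is a distance-preserving map with closed convex domain. Hence so is $S$.

For $p\in P$, each of the broken lines
$$a_1\,p^0\,p^1\,a_2,\qquad a_2\,p^1\,p^2\,a_3,\qquad a_3\,p^2\,s(p)^0\,a_1$$
has sides $\tfrac\pi6,\tfrac{2\pi}3,\tfrac\pi6$, so it is a geodesic. The first one has midpoint $\bar p$, since the geodesic $[p^0a_2]$ is unique. The first two share the segment $[a_2p^1]$, and the last two share the segment $[a_3p^2]$. The direction of the last one at $a_1$ is $\alpha_1(\overline{s(p)})$. It follows that $S(\bar p)$ is defined and equals $\overline{s(p)}$.

Since $s(P)\subset D$, the closed convex set $S^{-1}(K)$ contains $\bar P$. Therefore it contains $K$. That is, $S$ is defined on $K$ and $S(K)\subset K$. ∎

## 3 A space that contains its own suspension

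First we need a graph in which a finite set generates a larger set of points that lie far apart. The proof follows the matching construction in [9].

**3.1. Lemma.** *There is a finite connected CAT(1) metric graph $H$ with finite subsets $P,V\subset D\subset H$ such that*

(a) *$|P|=20$, $|V|=22$, and $|D|=195$;*

(b) *$P$ generates $D$;*

(c) *distinct points of $V$ lie at distance more than $2\pi$ from each other.*

*Proof.* Set $\lambda=\tfrac34\pi$. Start with the complete bipartite graph $K_{10,10}$ with edges of length $\lambda$. Let $P$ be its vertex set and $M_1$ the set of the 100 midpoints of its edges. The girth of this graph is $4\lambda$, and distinct points of $M_1$ are at least $\lambda$ apart.

Label the edges by pairs $(i,j)$ of residues modulo 10. Match the midpoint of $(i,j)$ with the midpoint of $(i+5,j+5)$. Matched points lie at distance $2\lambda$. Join each matched pair by a new segment of length $\lambda$.

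A simple cycle with exactly one new segment has length at least $3\lambda$. The new segments are disjoint. Therefore a simple cycle with at least two of them also contains two old paths between distinct points of $M_1$, and its length is at least $4\lambda$.

Let $M_2$ be the set of the 50 midpoints of the new segments. A path between two of them contains two half-segments and an old path between distinct points of $M_1$. Hence distinct points of $M_2$ are at least $2\lambda$ apart.

Match the points of $M_2$ arbitrarily, and again join each pair by a segment of length $\lambda$. Denote the resulting graph by $H$ and the set of the 25 new midpoints by $M_3$. The same argument shows that $H$ has girth at least $3\lambda$ and that distinct points of $M_3$ are at least $3\lambda$ apart.

Since $3\lambda>2\pi$, the graph $H$ is CAT(1), and all the original edges and added segments are geodesics. It remains to set $D=P\cup M_1\cup M_2\cup M_3$ and to take any 22 points of $M_3$ as $V$. ∎

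Label the points of $V$ by $v_+$, $v_-$, and $v_p$ for $p\in P$.

**3.2. Proposition.** *There is an angular space $Z$, a distance-preserving map $s\colon Z\to Z$, and a map $\eta\colon H\to Z$ such that*

(a) *$\eta$ preserves all distances that do not exceed $\pi$;*

(b) *$s(\eta(p))=\eta(v_p)$ for every $p\in P$;*

(c) *$|\eta(v_+)-\eta(v_-)|=\pi$, and $s(Z)$ lies in the equator of these two points.*

By Lemma 2.1, such a space $Z$ contains an isometric copy of $\mathbb S^0\star Z$.

*Proof.* Let us construct angular spaces $Z_k$ with short maps $\eta_k\colon H\to Z_k$ recursively. Let $Z_0$ be the truncation of $H$ and $\eta_0$ the identity map. To obtain $Z_{k+1}$, glue a new copy of $H$ to $\mathbb S^0\star Z_k$ at 22 points:

- $v_+$ and $v_-$ are glued to the two poles;
- $v_p$ is glued to $(\tfrac\pi2,\eta_k(p))$ for each $p\in P$.

The gluing graph has two vertices and 22 edges. Let us check the assumption of the gluing lemma (A.1). Over the universal cover we get a tree of spaces in which copies of $H$ alternate with copies of the suspension. Let $g$ be a nontrivial deck transformation, and let $x$ be a point in one of the pieces. Consider the path in the tree from this piece to its image under $g$.

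If the path has a copy of $H$ as an interior vertex, then it enters and leaves this copy at distinct points of $V$. Hence $|x-gx|>2\pi$.

Otherwise the path goes from a copy of $H$ through one suspension to another copy of $H$. Its two edges correspond to distinct points $v,v'\in V$. Regarding $x$ as a point of $H$, we get
$$|x-gx|\ge|x-v|_H+|v'-x|_H>2\pi.$$

Thus A.1 gives an angular space $Z_{k+1}$. The natural map $\eta_{k+1}\colon H\to Z_{k+1}$ is short and preserves distances up to $\pi$. The suspension embeds isometrically. In particular, the map
$$s_k\colon Z_k\to Z_{k+1},\qquad s_k(z)=(\tfrac\pi2,z),$$
is distance preserving. By construction,
$$s_k(\eta_k(p))=\eta_{k+1}(v_p),\qquad|\eta_{k+1}(v_+)-\eta_{k+1}(v_-)|=\pi,\qquad|\eta_{k+1}(v_\pm)-s_k(z)|=\tfrac\pi2\tag{2}$$
for all $p\in P$ and $z\in Z_k$.

Next we define short maps $f_k\colon Z_k\to Z_{k+1}$ such that $f_k\circ\eta_k=\eta_{k+1}$. Let $f_0$ be induced by $\eta_1$. Given $f_k$, define $f_{k+1}$ as the identity on $H$ and as $(t,z)\mapsto(t,f_k(z))$ on the suspension. The second map is short by (1). The two maps respect the gluing since $f_k\circ\eta_k=\eta_{k+1}$. Hence $f_{k+1}$ is well defined and short. Moreover,
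$$f_{k+1}\circ s_k=s_{k+1}\circ f_k.\tag{3}$$

Now we pass to the limit. Let $Z_\omega$ be an ultralimit of the spaces $Z_k$; it is angular [2, II.3.10]. For $x\in Z_k$ and $m\ge k$, denote by $x_m\in Z_m$ the image of $x$ under the successive maps $f_k,\dots,f_{m-1}$. Let $[x]\in Z_\omega$ be the point represented by the sequence $(x_m)$. The distances $|x_m-y_m|$ do not increase with $m$, so
$$|[x]-[y]|=\lim_{m\to\infty}|x_m-y_m|.\tag{4}$$
Define $Z\subset Z_\omega$ as the closure of the set of all points $[x]$.

Let us show that $Z$ is convex, and therefore angular. Suppose $|[x]-[y]|<\pi$. For large $m$, let $w^m\in Z_m$ be the midpoint of $x_m$ and $y_m$. Since the maps $f_k$ are short, $[w^m]$ lies within distance $\tfrac12|x_m-y_m|$ of both $[x]$ and $[y]$. By (4) and CAT(1) comparison, the points $[w^m]$ converge to the midpoint of $[x]$ and $[y]$. So this midpoint lies in $Z$. Midpoints depend continuously on the endpoints and $Z$ is closed; hence $Z$ is convex.

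For $x\in Z_k$, set $s([x])=[s_k(x)]$. By (3) and (4), this map is well defined and distance preserving, so it extends to $Z$. Finally, set $\eta(h)=[\eta_0(h)]$; note that $\eta(h)=[\eta_k(h)]$ for every $k$. Statement (a) holds for each $\eta_k$, and hence for $\eta$. Statements (b) and (c) follow from (2). ∎

## 4 Proofs

Let $Z$, $s$, and $\eta$ be provided by 3.2. By 3.2(a), the set $\eta(P)$ generates $\eta(D)$. By 3.2(b), we have $s(\eta(P))\subset\eta(D)$. Applying 2.2 to these sets, we get an angular space $L$ and a subset $F\subset L$ with at most
$$3+195+2\cdot20=238$$
points. Denote by $\mathbb S^\infty$ the unit sphere of $\ell^2$ with the angle metric.

**4.1. Claim.** *Any angular space $X$ that contains $F$ contains an isometric copy of $\mathbb S^\infty$.*

*Proof.* Take $K\subset X$ and $S\colon K\to K$ as in 2.2. Set $e^\pm=\overline{\eta(v_\pm)}\in K$. By 3.2(c), these points lie at distance $\pi$. Let $E\subset X$ be their equator.

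By 2.2(b) and 3.2(c), the map $S$ sends each point $\overline{\eta(p)}$, $p\in P$, to $E$. Since $S^{-1}(E)$ is closed and convex, 2.2(a) implies that $S(K)\subset E$.

Set $e_n^\pm=S^n(e^\pm)$. Then $|e_n^+-e_n^-|=\pi$ for all $n\ge0$. If $m>n$, then for any choice of the two signs,
$$|e_n^\pm-e_m^\pm|=|e^\pm-S^{m-n}(e^\pm)|=\tfrac\pi2.$$

In any angular space, $m+1$ pairs with these distances are the images of the vectors $\pm u_0,\dots,\pm u_m$ under a distance-preserving map from $\mathbb S^m$; here $u_i$ is the standard basis. For $m=0$ this is trivial. For the induction step, apply the statement to the last $m$ pairs inside the equator of the first pair, and then use Lemma 2.1.

Such a map is unique, since $\mathbb S^m$ is the convex hull of $\pm u_0,\dots,\pm u_m$. Therefore the maps obtained for different $m$ agree. Since $X$ is complete, their union extends to a distance-preserving map $\mathbb S^\infty\to X$. ∎

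*Proof of 1.1(b).* The spherical cone $\{o\}\star L$ is a geodesic CAT(1) space [2, II.3.14]. It contains $F$ isometrically, and all its points lie within distance $\tfrac\pi2$ of $o$.

Suppose a CAT(1) space $X$ contains $F$. By 4.1, the truncation of $X$ contains $\mathbb S^\infty$. Truncation does not change distances less than $\pi$. Antipodal points of $\mathbb S^\infty$ are joined in it by a path of length $\pi$, so their distance is not changed either. Hence $X$ itself contains $\mathbb S^\infty$ as a closed subset, and $X$ is not locally compact. ∎

*Proof of 1.1(a).* Comparison gives only upper bounds on angles. To get lower bounds, we add a few points to $F$.

For each ordered pair $x,y\in F$ with $0<|x-y|<\pi$, attach to $L$ at $y$ a segment of length $\pi-|x-y|$. Denote its free end by $w_{xy}$, so
$$|x-w_{xy}|=\pi,\qquad|y-w_{xy}|=\pi-|x-y|.$$
By Reshetnyak's gluing theorem [2, II.11.1], the resulting space is CAT(1). Let $L'$ be its truncation, and let $F'\subset L'$ consist of $F$ and all the points $w_{xy}$.

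The $\kappa$-cone over $L'$ is a geodesic CAT($\kappa$) space [2, II.3.14]. Choose $r>0$; if $\kappa>0$, assume in addition that $r<\tfrac{\pi}{2\sqrt\kappa}$. Let $A$ consist of the tip $o$ and the points $r\cdot x$ for $x\in F'$. The diameter of $A$ is $2r$.

Suppose a CAT($\kappa$) space $X$ contains $A$. For $x\in F'$, denote by $\xi_x\in\Sigma_o$ the direction of the geodesic in $X$ from $o$ to $r\cdot x$. By angle comparison,
$$|\xi_x-\xi_y|\le|x-y|_{L'}\quad\text{for all }x,y\in F'.\tag{5}$$
If $|x-y|_{L'}=\pi$, then $o$ is a midpoint of $r\cdot x$ and $r\cdot y$, so equality holds in (5). If $x,y\in F$ and $0<|x-y|<\pi$, then
$$|\xi_x-\xi_y|\ge|\xi_x-\xi_{w_{xy}}|-|\xi_y-\xi_{w_{xy}}|\ge\pi-(\pi-|x-y|)=|x-y|.$$
Thus $x\mapsto\xi_x$ embeds $F$ isometrically into $\Sigma_o$.

By 4.1, the space $\Sigma_o$ contains $\mathbb S^\infty$. Hence the tangent cone at $o$ contains $\ell^2$. Since $\Sigma_o$ contains spheres of all dimensions, $\dim X=\infty$. ∎

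*Proof of 1.2.* Assume the contrary for some $d\ge1$. Then there are CAT(0) spaces $X_i$ of dimension at most $d$ and embeddings $A\to X_i$ with distortion tending to 1. After rescaling, we get an isometric embedding of $A$ into a pointed ultralimit $X$ of the spaces $X_i$.

By a theorem of Pierre-Emmanuel Caprace and Alexander Lytchak [3, Theorem 1.3], a CAT(0) space has dimension at most $d$ if and only if every bounded subset $Y$ has circumradius at most
$$\sqrt{\tfrac{d}{2(d+1)}}\cdot\operatorname{diam}Y.$$
For finite sets this inequality passes from $X_i$ to $X$. It then holds for all bounded sets in $X$, because a family of closed balls in a complete CAT(0) space has a common point if every finite subfamily does. Hence $\dim X\le d$, which contradicts 1.1(a). ∎

## A Gluing along a graph

Here we prove the gluing statement used above. The argument is the one in [8, Claim 8.2].

Let $\Gamma$ be a finite connected graph; multiple edges are allowed. Assign a geodesic CAT(1) space to each vertex. To each edge assign an isometry between nonempty closed convex subsets of diameter less than $\pi$ in the spaces at its ends.

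Repeating these gluings over the universal covering tree of $\Gamma$, we get a metric space. Denote its completion by $\tilde W$. The deck group $G=\pi_1\Gamma$ acts on $\tilde W$ by isometries. By the *glued space* $W$ we mean the truncation of $\tilde W/G$.

Suppose we have two such systems over $\Gamma$, and short maps between their vertex spaces that respect the gluings. These maps induce an equivariant short map between the spaces $\tilde W$, and hence a short map between the glued spaces.

**A.1. Gluing lemma.** *Suppose $|x-gx|\ge2\pi$ for every nontrivial $g\in G$ and every point $x$ in a piece of $\tilde W$. Then $W$ is an angular space. The natural map from each vertex space to $W$ is short and preserves all distances that do not exceed $\pi$.*

*Proof.* By Reshetnyak's gluing theorem, the union of the pieces over any finite subtree is CAT(1). It embeds isometrically into the union over any larger subtree. Hence the union of all pieces is CAT(1), and so is its completion $\tilde W$ [2, II.3.11].

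By continuity, the inequality $|x-gx|\ge2\pi$ holds on all of $\tilde W$. The orbits are therefore closed, and $\tilde W/G$ is a complete metric space.

If $|x-y|\le\pi$ in $\tilde W$, then for any nontrivial $g$ we have
$$|x-gy|\ge|y-gy|-|x-y|\ge\pi.$$
So the projection to $\tilde W/G$ preserves distances up to $\pi$. This proves the last statement.

It also follows that the projection maps each open $\pi$-ball bijectively onto an open $\pi$-ball and preserves distances to the center. Therefore any two points at distance less than $\pi$ in the quotient are joined by a unique geodesic. This geodesic lifts to a geodesic starting at any given lift of its initial point.

Consider a triangle of perimeter less than $2\pi$ in the quotient, and lift its sides one after another. The ends of the lifted path lie in one orbit at distance less than $2\pi$, so they coincide. Any two points of the lifted triangle lie at distance less than $\pi$. Hence the projection is an isometry on this triangle, and the original triangle satisfies CAT(1) comparison. ∎
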